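# A short proof of Kim's stability theorem for the Vlasov–Poisson system with gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim constructed space-inhomogeneous steady states of the Vlasov–Poisson system in a half-space with gravity and prescribed inflow, and proved that they are exponentially stable. We give a short proof, including existence, uniqueness and regularity for both the steady and the dynamic problem. An elementary lemma on falling particles replaces the field-dependent weights, the velocity lemmas and all estimates on time derivatives of the potential. One inequality then gives both constructions and the decay. Horizontal periodicity and four of Kim's six smallness conditions are not needed.

## 1. Introduction

Let $\Omega=\mathbb R^2\times(0,\infty)$, $z=(x,v)\in\Omega\times\mathbb R^3$, $\gamma_-=\{x_3=0,\ v_3>0\}$, $g>0$ and $\eta=\pm1$. We study

$$\partial_tF+v\cdot\nabla_xF-\nabla_x(\phi_F+gx_3)\cdot\nabla_vF=0,\qquad F|_{\gamma_-}=G,\qquad F|_{t=0}=F_0. \tag{1}$$

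Here $\rho_F=\int F\,dv$, and $\phi_F$ is the solution with bounded gradient of

$$\Delta\phi_F=\eta\rho_F,\qquad \phi_F|_{x_3=0}=0,\qquad \nabla\phi_F\to0\ \text{ as }x_3\to\infty .$$

The *steady problem* omits $t$ and $F_0$, and its solution is denoted by $h$. The data are locally Lipschitz, and $\nabla G=\nabla_{x_1,x_2,v}G$. As in [K], solutions are understood along characteristics, in the class $|\nabla\phi_F|\le g/2$ (see Section 2). The letter $C$ denotes absolute constants. Put

$$Q=|v|^2+gx_3,\qquad \|u\|_a=\sup_z e^{aQ}|u|,$$

with essential suprema for derivatives. Kim's weights are

$$w_a=e^{a(|v|^2+2\phi_h+2gx_3)},\qquad \mathfrak w_a=e^{a(|v|^2+2\phi_{F_0}+2gx_3)}.$$

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $\beta>b>\max\{1,4/g\}$, let $F_0=G$ on $\gamma_-$, and let $\phi_{F_0}\ge-gx_3/2$. Suppose that*

$$M_G=\|e^{\beta|v|^2}G\|_\infty,\quad L_G=\|e^{b|v|^2}\nabla G\|_\infty,\quad M_0=\|\mathfrak w_\beta F_0\|_\infty,\quad L_0=\|\mathfrak w_b\nabla F_0\|_\infty$$

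*are finite, and that*

$$\frac1{gb^2}\Big(1+\frac1{g\sqrt b}\Big)L_G\le\varepsilon,\qquad \beta^{-3/2}(M_0+M_G)\le\varepsilon g. \tag{2}$$

*Then there are a unique steady solution $h$ and a unique global solution $F$. Both are strong solutions and obey the bounds listed in Section 5. The difference $f=F-h$ satisfies, for all $t\ge0$ and $a\ge b/2$,*

$$\|\rho_f(t)\|_\infty+\|\nabla\phi_f(t)\|_\infty\le Ce^{-g\sqrt b\,t}\,\|f(0)\|_{b/2}, \tag{3}$$

$$\|f(t)\|_{a/8}\le Ce^{-g\sqrt b\,t}\,\big(1+\|\nabla_vh\|_a\big)\|f(0)\|_a. \tag{4}$$

*The right-hand sides are finite for $a=b/2$.*

### Previous results

Theorem 1 contains the main theorem of Kim [K, Theorem 4], together with the constructions on which it rests [K, Theorems 2 and 3]. Our $b$ is his $\tilde\beta$.

Kim assumes horizontal periodicity and six smallness conditions. The last condition of his Theorem 2 and the first of his Theorem 3 imply (2). His decay estimates have the larger norms $\|w_a\nabla_vh\|_\infty$ and $\|\mathfrak w_af(0)\|_\infty$ on the right. The condition $\phi_{F_0}\ge-gx_3/2$ is implicit in [K], and his theorem fails without it. Section 6 explains this, corrects the form of two auxiliary bounds, and treats his intermediate stability criterion.

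I know of no other proof of Kim's theorem. Jin and Kim [JiK] extend his framework to a relativistic two-species system on the non-periodic half-space. Jang and Kim [JaK] treat the Vlasov–Maxwell system, with decay rate $t^{-1}$.

### What is new

1. **Only the size of the field is used to compare weights.** In [K] the energy weight contains $\phi_F(t,x)$, and the kinetic distance contains the boundary value of $\partial_3\phi_F$. Propagating them requires two velocity lemmas, the continuity equation, and bounds on the divergence of the flux, on $\partial_t\phi_F$ and on $\partial_t\partial_3\phi_F$. These bounds must be closed together with the derivative estimates for $F$. Lemma 1 below replaces all of this.
2. **No periodic Green function is constructed.** The explicit half-space kernel is integrable against the densities that occur. This removes the Fourier series and Poisson summation analysis of [K, Section 3].
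3. **One inequality replaces two iteration schemes and the decay bootstrap.** Inequality (15) contains a real parameter $\lambda$. It gives the steady state for $\lambda=0$, the global solution for $\lambda<0$, and the decay for $\lambda>0$.
4. **The hypotheses are weaker.** In particular, $\nabla F_0$ may be arbitrarily large.

Several ideas are borrowed. Kim introduced the mechanism of playing the flight time against a Gaussian bound on $\nabla_vh$ in Duhamel's formula. He also used the cancellation between flight time and entry velocity in $\nabla_vh$. Stability through exit times appears earlier in [GHM], and absorption caused by gravity in [E]. Field-independent weights occur in [JaK]. The logarithmic Hessian estimate goes back to Batt [Ba], and exponentially weighted contraction norms to Bielecki [Bi]. No result from these papers is used in the proof.

## 2. The statement in normalised units

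In Sections 2–4 we take $g=1$. Section 5 restores the parameters by scaling.

A *field* is a continuous function $E(t,x)$ on $[0,\infty)\times\overline\Omega$ with $|E|\le\frac12$. In the steady problem it is independent of $t$. We extend fields evenly in $t$ and in $x_3$. A *characteristic* $Z=(X,V)$ solves

$$\dot X=V,\qquad \dot V=E(s,X)-e_3.$$

Since $\ddot X_3\le-\frac12$, a characteristic that meets $\Omega$ satisfies $X_3\ge0$ exactly on a compact interval $[s_-,s_+]$. We call this part of it a *flight*, and write $T=s_+-s_-$. Its *starting time* is

$$\sigma=s_-\ \text{ (steady problem)},\qquad \sigma=\max\{s_-,0\}\ \text{ (dynamic problem)}.$$

A function $F$ is *transported by $E$* if each $(t,z)$ with $x_3>0$ lies on a flight for which

$$F(t,z)=G(Z(\sigma))\ \text{ if }\sigma=s_-,\qquad F(t,z)=F_0(Z(0))\ \text{ if }\sigma>s_-.$$

A *solution* is a function $F$ for which $-\nabla\phi_F$ is a field that transports $F$. Uniqueness will hold in this class, with no regularity assumed of $F$.

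Besides $Q=|v|^2+x_3$, we use

$$W=|v|^2+\tfrac{19}{10}x_3,\qquad \alpha=\sqrt{v_3^2+x_3}.$$

The symbol $\partial$ stands for one of the six partial derivatives in $z$. We set $\iota=1$ if $\partial=\partial_{x_3}$ and $\iota=0$ otherwise.

Let $D=G$ in the steady problem. In the dynamic problem let $D=F_0$, with $G=F_0|_{\gamma_-}$. In both cases we assume

$$|D|\le m\beta^{3/2}e^{-\beta W},\qquad |\nabla D|\le Le^{-W},\qquad \beta\ge1,\quad m,L>0. \tag{5}$$

**Theorem 2.** *There is an absolute constant $\varepsilon_0\in(0,1)$ such that the following holds under (5) with $m\le\varepsilon_0$.*

**(a)** *The dynamic problem has exactly one global solution. If also $L\le\varepsilon_0$, the steady problem has exactly one solution. With $\Lambda=L(e+L)^C$, these solutions satisfy*

$$|F|\le m\beta^{3/2}e^{-2\beta Q/3},\qquad |\partial F|\le\Lambda\Big(1+\frac\iota\alpha\Big)e^{-Q/2}, \tag{6}$$

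$$|\partial\rho_F|\le C\Lambda\Big(1+\iota\log_+\frac1{x_3}\Big)e^{-x_3/2},\qquad |\nabla\phi_F|\le Cm,\qquad |\nabla^2\phi_F|\le Cm\log\Big(e+\frac Lm\Big). \tag{7}$$

**(b)** *Let $h$ be the steady solution, and let $\lambda\ge0$ satisfy $Le^{192\lambda^2}\le\varepsilon_0$, where $L$ refers to the steady datum $G$. Let $F$ be any global solution with the same $G$, and put $f=F-h$. Then, for $a\ge\frac12$,*

$$e^{\lambda t}\big(\|\rho_f(t)\|_\infty+\|\nabla\phi_f(t)\|_\infty\big)\le Ce^{384\lambda^2}\|f(0)\|_{1/2},$$

$$e^{\lambda t}\|f(t)\|_{a/8}\le Ce^{384\lambda^2}\big(1+\|\nabla_vh\|_a\big)\|f(0)\|_a.$$

## 3. Four lemmas

### Flights

**Lemma 1.** *Let $|E|\le\delta\le\frac12$, and put $Q_\delta=|v|^2+2(1-\delta)x_3$. Any two points $z,z'$ of a flight satisfy*

$$T\le4\alpha(z),\qquad \alpha(z)\le\sqrt3\,\alpha(z'),\qquad Q_\delta(z)\le\Big(1+\frac{20\,\delta}{3(1-\delta)}\Big)Q_\delta(z'). \tag{8}$$

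*Proof.* Let $H$ be the maximal height of the flight. Put $p=\sqrt{2(1-\delta)H}$ and $c=2\delta/(1-\delta)\le2$. We have $1-\delta\le-\dot V_3\le1+\delta$ and $\frac d{ds}V_3^2=2\dot V_3\dot X_3$. Integrating from the top of the flight in either direction gives

$$2(1-\delta)(H-X_3)\le V_3^2\le2(1+\delta)(H-X_3),\qquad T\le2\sqrt{\frac{2H}{1-\delta}}=\frac{2p}{1-\delta}.$$

Hence, throughout the flight,

$$p^2\le V_3^2+2(1-\delta)X_3\le(1+c)p^2.$$

The choice $\delta=\frac12$ is always allowed. It gives $p\le\alpha\le\sqrt3\,p$ and $T\le4p$, which proves the first two claims.

The horizontal velocity changes by at most $\delta T\le cp$. Let $u$ be the horizontal speed at $z'$. Using $2up\le3u^2+p^2/3$ and $c\le2$, we get

$$\begin{aligned}
Q_\delta(z)&\le(u+cp)^2+(1+c)p^2\le(1+3c)u^2+\big(1+\tfrac43c+c^2\big)p^2\\
&\le\big(1+\tfrac{10}3c\big)(u^2+p^2)\le\big(1+\tfrac{10}3c\big)Q_\delta(z').\qquad\square
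\end{aligned}$$

We use two cases. For $\delta=\frac1{20}$ we have $Q_\delta=W$, and the constant in (8) is $\frac{77}{57}<\frac32$. So on a flight

$$W(Z(s))\ge\tfrac23W(Z(t))\ge\tfrac23Q(Z(t))\qquad\text{if }|E|\le\tfrac1{20}. \tag{9}$$

For $\delta=\frac12$ we get $Q(Z(s))\ge\frac3{23}Q(Z(t))$. Also $Q(Z(s))\ge T^2/16$. Averaging these two bounds with weights $\frac{23}{24}$ and $\frac1{24}$ gives, for every field,

$$Q(Z(s))\ge\frac18Q(Z(t))+\frac{(t-s)^2}{384}. \tag{10}$$

### The potential

With $y^*=(y_1,y_2,-y_3)$, put

$$\Gamma(x,y)=-\frac1{4\pi}\Big(\frac1{|x-y|}-\frac1{|x-y^*|}\Big),\qquad \phi(x)=\int_\Omega\Gamma(x,y)\rho(y)\,dy.$$

We use one textbook fact [GT, Lemmas 4.1 and 4.2]. The Newtonian potential of a bounded density on a ball is $C^1$, and its gradient is obtained by differentiating the kernel. If the density is locally Hölder, the potential is $C^2$ in the ball. At a point where the density vanishes, the Hessian is then also obtained by differentiating the kernel.

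**Lemma 2.** *Let $|\rho(y)|\le Ae^{-y_3/16}$.*

1. *The function $\phi$ lies in $C^1(\overline\Omega)$ and $|\nabla\phi|\le CA$. It is the only solution of $\Delta\phi=\rho$, $\phi|_{x_3=0}=0$ whose gradient is bounded and tends to $0$ as $x_3\to\infty$. If $\rho(t,y)$ is continuous in $t$, with $A$ fixed, then $\nabla\phi$ is continuous in $(t,x)$.*
2. *If also $|\rho(x)-\rho(y)|\le B|x-y|^{1/2}$ for $|x-y|\le1$, then $\phi\in C^2(\Omega)$ and $|\nabla^2\phi|\le CA\log(e+B/A)$.*

*Proof.* Let $d=|x-y|$. Since $|x-y^*|^2=d^2+4x_3y_3$, we have $|\Gamma|\le C\min\{d^{-1},x_3y_3d^{-3}\}$. So the integral converges absolutely. Moreover

$$|\nabla_x^j\Gamma|\le Cd^{-1-j}\min\{1,y_3/d\},\qquad j=1,2. \tag{11}$$

For $y_3>d/4$ this follows from $|x-y^*|\ge d$. For $y_3\le d/4$ it follows from the mean value theorem on the segment $[y,y^*]$, which stays at distance at least $d/2$ from $x$.

By (11), the region $d\ge1$ contributes to $\nabla\phi$ and to $\nabla^2\phi$ at most

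$$CA\int_0^\infty y_3e^{-y_3/16}\,dy_3\int_{\mathbb R^2}\frac{d\xi}{(1+|\xi|)^3}\le CA.$$

The region $d\le1$ contributes at most $CA\int_{d\le1}d^{-2}\,dy\le CA$ to $\nabla\phi$.

The same bounds show that $e^{-y_3/16}\nabla_x\Gamma(x,y)$, as an element of $L^1(dy)$, is continuous in $x\in\overline\Omega$ and tends to $0$ as $x_3\to\infty$. This gives the continuity and decay claims. Uniqueness follows from odd reflection and Liouville's theorem.

For part 2, the quoted fact, applied in small balls, gives $\phi\in C^2(\Omega)$. Fix $x\in\Omega$ and subtract from $\rho$ the function

$$\rho_1(y)=\rho(x)e^{(x_3-y_3)/16},\qquad |\rho_1(y)|\le Ae^{-y_3/16}.$$

The potential of $\rho_1$ depends only on the height. Its Hessian therefore has the single nonzero entry $\rho_1$, and is bounded by $A$. The remainder vanishes at $x$ and is bounded by $\min\{2A,(A+B)d^{1/2}\}$ for $d\le1$. Hence

$$|\nabla^2\phi(x)|\le CA+C\int_0^1\min\{2A,(A+B)r^{1/2}\}\,\frac{dr}r\le CA\log(e+B/A).\qquad\square$$

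In particular,

$$\|\rho_f\|_\infty+\|\nabla\phi_f\|_\infty\le C\|f\|_{1/16}. \tag{12}$$

### Transport in a given field

Put $k=\sqrt{\log(e+L)}\ge1$. Let $\mathcal X$ be the set of fields with

$$|E|\le\tfrac1{20},\qquad |E(t,x)-E(t,y)|\le k^2|x-y|.$$

For $E\in\mathcal X$, characteristics are unique. In both problems the transported function is

$$F_E(t,z)=D(Z(\sigma)),\qquad\text{where } Z(t)=z.$$

**Lemma 3.** *Assume (5) and let $E\in\mathcal X$. Then $F_E$ is continuous on $\{x_3\ge0,\ \alpha>0\}$, is locally Lipschitz in $z$ for $x_3>0$, and satisfies (6).*

*Proof.* The first bound in (6) follows from (9).

The vertical entry velocity $\nu=V_3(s_-)=\alpha(Z(s_-))$ is positive. So $s_-$ is a simple zero of the concave function $X_3$ and depends continuously on $(t,z)$. Thus $F_E$ is continuous. Writing $\alpha=\alpha(z)$ and $Q=Q(z)$, Lemma 1 gives

$$T\le4\nu,\qquad \alpha\le\sqrt3\,\nu,\qquad T\le4\sqrt Q .$$

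Let $x_3>0$. Move $z$ by a small amount $\theta$ in the coordinate direction of $\partial$, and mark the new objects with primes. By Gronwall's inequality, on the original flight,

$$k|X'-X|+|V'-V|\le J|\theta|,\qquad J=ke^{kT}.$$

Integrating $V_3'-V_3$ from $t$ back to $s_-$ gives $|X_3'(s_-)|\le(\iota+TJ)|\theta|$. Between $s_-$ and $s_-'$ we have $V_3'=\nu+o(1)$ as $\theta\to0$. Therefore

$$|\sigma'-\sigma|\le|s_-'-s_-|\le\frac{(\iota+TJ)|\theta|}{\nu+o(1)}\le C\Big(\frac\iota\alpha+J\Big)|\theta|.$$

Near time $\sigma$ we have $|\dot Z'|\le C(1+\sqrt Q)$, by (8). It follows that

$$|Z'(\sigma')-Z(\sigma)|\le CJ(1+\sqrt Q)\Big(1+\frac\iota\alpha\Big)|\theta|.$$

By (5) and (9), the local Lipschitz constant of $D$ at $Z(\sigma)$ is at most $Le^{-2Q/3}$. Since $J(1+\sqrt Q)\le ke^{5k\sqrt Q}$ and $5k\sqrt Q\le Q/6+38k^2$, we obtain

$$\limsup_{\theta\to0}\frac{|F_E(t,z')-F_E(t,z)|}{|\theta|}\le Le^{Ck^2}\Big(1+\frac\iota\alpha\Big)e^{-Q/2}.$$

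This bound on the Dini derivatives holds at every interior point, so it can be integrated along coordinate lines. Finally, $Le^{Ck^2}=L(e+L)^C=\Lambda$. $\square$

Being constant along characteristics, $F_E$ is also locally Lipschitz in $t$. It therefore solves the Vlasov equation with field $E$ almost everywhere.

### Comparison of two fields

For $\lambda\in\mathbb R$ put

$$[E]_\lambda=\sup_{t\ge0}e^{\lambda t}\|E(t)\|_\infty,\qquad I(\lambda)=\int_0^\infty e^{\lambda r-r^2/768}\,dr.$$

Completing the square gives $I(\lambda)\le50e^{192\lambda^2}$. For $\lambda<0$ we also have $I(\lambda)\le1/|\lambda|$.

**Lemma 4.** *Let $F'=F_{E'}$ be as in Lemma 3, steady or not. Let $F$ be transported by an arbitrary field $E$, with the same $G$. Put $f=F-F'$ and $N_a=\sup_t\|\nabla_vF'(t)\|_a$. Then, for $a\ge\frac12$ with $N_a<\infty$,*

$$e^{\lambda t}\|f(t)\|_{a/8}\le e^{192\lambda^2}\|f(0)\|_a+N_aI(\lambda)\,[E-E']_\lambda. \tag{13}$$

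*Only times up to $t$ are needed in the last supremum. In the steady problem, (13) holds with $\lambda=0$ and without the first term on the right.*

*Proof.* Let $Z$ be a flight of $E$ that determines $F(t,z)$. The function $u(s)=F'(s,Z(s))$ is continuous on $[\sigma,t]$.

Fix $s\in(\sigma,t)$, and let $Z'$ be the characteristic of $E'$ with $Z'(s)=Z(s)$. Then $u(s)=F'(s+\theta,Z'(s+\theta))$ for small $\theta$. At time $s+\theta$ we have

$$X-X'=O(\theta^2),\qquad V-V'=\theta\,(E-E')(s,X(s))+o(\theta).$$

By (6), $F'$ is Lipschitz in $z$ near $Z(s)$, uniformly in time. So the Dini derivatives of $u$ at $s$ are bounded by $N_ae^{-aQ(Z(s))}|E-E'|(s,X(s))$.

The difference $F(t,z)-u(\sigma)$ is $0$ if $\sigma=s_-$, and is $f(0,Z(0))$ otherwise. We obtain Duhamel's inequality

$$|f(t,z)|\le\mathbf 1_{\sigma>s_-}|f(0,Z(0))|+N_a\int_\sigma^te^{-aQ(Z(s))}\,|E-E'|(s,X(s))\,ds. \tag{14}$$

By (10), $e^{-aQ(Z(s))}\le e^{-aQ(z)/8}e^{-(t-s)^2/768}$ on $[\sigma,t]$. Insert this in both terms of (14), multiply by $e^{\lambda t}$, and use $\lambda t-t^2/768\le192\lambda^2$. $\square$

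Combining (13) for $a=\frac12$ with (12) gives the main inequality:

$$[\nabla\phi_F-\nabla\phi_{F'}]_\lambda\le Ce^{192\lambda^2}\|f(0)\|_{1/2}+CN_{1/2}\,I(\lambda)\,[E-E']_\lambda. \tag{15}$$

Here $N_{1/2}\le C\Lambda$, by (6). The first term is again absent in the steady problem.

## 4. Proof of Theorem 2

**Step 1. The map $\mathcal TE=-\nabla\phi_{F_E}$ sends $\mathcal X$ into itself.**

Let $\rho=\rho_{F_E}$. Integrating (6) in $v$ gives $|\rho|\le Cme^{-2x_3/3}$. It also gives the first bound in (7), because

$$\int_{\mathbb R}\frac{e^{-v_3^2/2}}{\sqrt{v_3^2+x_3}}\,dv_3\le C\Big(1+\log_+\frac1{x_3}\Big).$$

Moving first horizontally and then vertically, we get $|\rho(x)-\rho(y)|\le C\Lambda|x-y|^{1/2}$ for $|x-y|\le1$.

By Lemma 2, $\mathcal TE$ is continuous and $|\mathcal TE|\le Cm$. Since $m\le1$, the same lemma gives

$$|\nabla_x\mathcal TE|\le Cm\log\Big(e+\frac\Lambda m\Big)\le Cm\log\Big(e+\frac Lm\Big)\le Cm\log\Big(\frac em\Big)\,k^2 .$$

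Thus $\mathcal TE\in\mathcal X$ if $\varepsilon_0$ is small, whatever the value of $L$. We have also proved (7) for $F_E$.

**Step 2. Existence and uniqueness.**

For two functions with the same data, the first term of (15) is absent. We make the coefficient $CN_{1/2}I(\lambda)$ at most $\frac12$ as follows.

- In the steady problem, take $\lambda=0$ and use $\Lambda\le CL\le C\varepsilon_0$.
- In the dynamic problem, take $\lambda<0$ with $|\lambda|$ large.

The set $\mathcal X$ is complete for the distance $[E-E']_\lambda$, since its defining conditions are preserved by locally uniform limits. By (15), $\mathcal T$ is a contraction. Its fixed point $E'$ gives a solution $F'=F_{E'}$ satisfying (6) and (7).

Let $F$ be any solution with the same data, and let $E=-\nabla\phi_F$. Then (15) gives $[E-E']_\lambda\le\frac12[E-E']_\lambda<\infty$. So $E=E'$, and hence $F=F'$. This proves (a).

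**Step 3. Decay.**

Take $F'=h$, $E'=-\nabla\phi_h$ and $E=-\nabla\phi_F$. For small $\varepsilon_0$,

$$CN_{1/2}I(\lambda)\le CLe^{192\lambda^2}\le\tfrac12.$$

Apply (15) with the suprema restricted to a bounded time interval, where they are finite. Absorb the last term and let the interval grow. This gives

$$[E-E']_\lambda\le Ce^{192\lambda^2}\|f(0)\|_{1/2}.$$

Inserting this in (13) proves the second estimate in (b). The first follows from the case $a=\frac12$, from $N_{1/2}\le C$, and from (12). $\square$

## 5. Proof of Theorem 1

**Scaling.** Set

$$\hat t=g\sqrt b\,t,\qquad \hat x=gb\,x,\qquad \hat v=\sqrt b\,v,\qquad \hat F=g^{-2}b^{-5/2}F,\qquad \hat\phi=b\,\phi .$$

This turns (1) into the same system with $g=1$. We have $bQ=\hat Q$, $\rho_F=g^2b\,\rho_{\hat F}$, $\nabla\phi=g\hat\nabla\hat\phi$, and

$$\nabla_{\hat v}\hat F=g^{-2}b^{-3}\nabla_vF,\qquad \nabla_{\hat x}\hat F=g^{-3}b^{-7/2}\nabla_xF.$$

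Write $\mu=g^{-2}b^{-3}\big(1+1/(g\sqrt b)\big)$, and recall that $gb>4$ and $b>1$.

**The steady state.** We have $|\hat\nabla\hat G|\le\ell e^{-|\hat v|^2}$ with $\ell=\mu L_G$. By (2), $\ell\le\varepsilon/(gb)\le\varepsilon$. Since $G\to0$ as $|v|\to\infty$, integration along rays in $\hat v$ gives

$$|\hat G|\le\ell\int_{|\hat v|}^\infty e^{-r^2}dr\le\ell e^{-|\hat v|^2}.$$

So Theorem 2(a) applies, with exponent $1$ in (5) and $m=L=\ell$. (If $\ell=0$, any small positive value may be used.)

**The dynamic solution.** Put $\hat\beta=\beta/b$ and $m=M_0/(g^2b\beta^{3/2})$. By (2), $m\le\varepsilon$. The assumption on $\phi_{F_0}$ says that $\mathfrak w_a\ge e^{aQ}$. Hence

$$|\hat F_0|\le m\hat\beta^{3/2}e^{-\hat\beta\hat Q}.$$

Lemma 2 then gives $|\hat\nabla\hat\phi_{F_0}|\le Cm\le\frac1{20}$, so that $|\hat v|^2+2\hat\phi_{F_0}+2\hat x_3\ge\hat W$. Therefore (5) holds with $\hat\beta$, $m$ and $L=\mu L_0$, and Theorem 2(a) applies.

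**Decay.** If $\varepsilon\le e^{-192}\varepsilon_0$, Theorem 2(b) applies with $\lambda=1$ and exponent $a/b$. Scaling back produces the factors $b^{-3/2}$ for the density, $g^{-1}b^{-5/2}$ for the field, and $g^{-2}b^{-3}$ in front of $\|\nabla_vh\|_a$. All three are at most $1$. This proves (3) and (4).

**The remaining bounds.** Both $h$ and $w_\beta$ are constant along steady flights. Also $|\nabla\phi_h|\le g/2$, so $w_a\ge e^{aQ}$. Hence

$$\|h\|_\infty\le\|G\|_\infty,\qquad \|w_\beta h\|_\infty\le M_G,\qquad e^{\beta gx_3}|\rho_h|\le(\pi/\beta)^{3/2}\|w_\beta h\|_\infty.$$

Together with (6) and (7), this gives

$$\|f(t)\|_{\beta/2}\le M_0+M_G,\qquad |\nabla\phi_F|\le C\beta^{-3/2}M_0\le g/2.$$

For $(U,M_*,L_*)=(h,M_G,L_G)$ or $(F,M_0,L_0)$, the bounds (6), (7) and Lemma 2 give, uniformly in time,

$$e^{bQ/2}|\partial U|\le KL_*\Big(1+\frac{\iota}{\sqrt{v_3^2+gx_3}}\Big),$$

$$e^{bgx_3/2}|\partial\rho_U|\le KL_*\Big(1+\iota\log_+\frac1{x_3}\Big),\qquad |\nabla^2\phi_U|\le KM_*\log\Big(e+\frac{L_*}{M_*}\Big).$$

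Here $K$ depends only on $g$ and $b$ and, for $U=F$, on an upper bound for $L_0$. Kim's additional hypothesis $L_0\le\varepsilon g^{1/2}b^3$ supplies such a bound. In particular, the right-hand sides of (3) and (4) are finite for $a=b/2$. $\square$

Kim's kinetic distance is at most $\sqrt{v_3^2+x_3^2+3gx_3}$. Treating $x_3\le1$ and $x_3\ge1$ separately, we may therefore substitute it for $\sqrt{v_3^2+gx_3}$ above, after changing $K$. Horizontally periodic data give periodic solutions, by uniqueness. So the problem on $\mathbb T^2\times(0,\infty)$ is included.

## 6. Remarks on the statements printed in [K]

**The initial potential.** The inequality $\phi_{F_0}\ge-gx_3/2$ is used in Kim's proof, and it follows from his conclusion $|\nabla\phi_F|\le g/2$ at $t=0$. It is automatic if $\eta=-1$ and $F_0\ge0$.

For $\eta=+1$ it cannot be omitted. Take $G=0$ and $F_0=A\chi$, where $\chi\ge0$ is smooth, nonzero, horizontally periodic and supported in $\{1\le x_3\le2,\ |v|\le1\}$. Then $\phi_{F_0}\le-cA$ on the support, for some $c>0$. As $A\to\infty$ we get $M_0,L_0\to0$, while $\|\rho_{F_0}\|_\infty\to\infty$. The printed density estimate then fails at $t=0$.

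**Two auxiliary bounds.** Neither of the following points affects the decay statement.

- The Hessian bounds in [K] have $\log(e+L_*)$ where we have $\log(e+L_*/M_*)$. The printed form comes from an elliptic inequality that is not homogeneous in $\rho$. Applied to $s\rho$ with $s\to0$, it would bound $\nabla^2\phi$ by a weighted supremum of $\rho$, which is false. Lemma 2 is the homogeneous form.
- The constants in the derivative bounds of [K, Theorem 3] must be allowed to depend on the parameters, as they do in [K, Theorem 2]. Indeed, on $\gamma_-$ the equation shows that $v_3\partial_{x_3}F$ contains the term $g\,\partial_{v_3}G$.

**The stability criterion.** Kim reaches his main theorem through a conditional criterion [K, Theorem 1], in which $h$ and $f$ are given and $f$ satisfies Duhamel's formula by definition. Step 3 uses only (14), the bound $|E|\le\frac12$, and the smallness of $N_{1/2}$. Scaling with $b=2\beta$ therefore proves the following for all $g,\beta>0$.

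*If $\|\nabla\phi_h\|_\infty+\sup_t\|\nabla\phi_f(t)\|_\infty\le g/2$ and $\|w_\beta\nabla_vh\|_\infty\le\varepsilon g^2\beta^3$, then (3) and (4) hold with $b=2\beta$ and $a=\beta$, with constants depending on $g$ and $\beta$.*

Kim's hypotheses on the size of $f$ and on its flux are not needed here.

His printed criterion asks only that $\|w_\beta\nabla_vh\|_\infty$ be finite. Its proof, however, absorbs a term whose coefficient is at least $\|w_\beta\nabla_vh\|_\infty/(g\beta^2)$, so it too requires smallness. For $g\beta\ge1$ our requirement is no stronger than that one, up to an absolute constant. We do not claim the criterion without smallness. The main theorem does not need it, since there the smallness follows from (2).

## References

[Ba] J. Batt, Global symmetric solutions of the initial value problem of stellar dynamics, *J. Differential Equations* 25 (1977), 342–364.

[Bi] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, *Bull. Acad. Polon. Sci. Cl. III* 4 (1956), 261–264.

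[E] L. Ertzbischoff, Decay and absorption for the Vlasov–Navier–Stokes system with gravity in a half-space, arXiv:2107.02200.

[GHM] O. Glass, D. Han-Kwan and A. Moussa, The Vlasov–Navier–Stokes system in a 2D pipe: existence and stability of regular equilibria, *Arch. Ration. Mech. Anal.* 230 (2018), 593–639.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JaK] J. W. Jang and C. Kim, Long-time dynamics of the 3D Vlasov–Maxwell system with boundaries, arXiv:2509.11064.

[JiK] J. Jin and C. Kim, Asymptotic stability of 3D relativistic collisionless plasma states in ambient magnetic fields with a boundary, arXiv:2310.09865.

[K] C. Kim, Nonlinear asymptotic stability of inhomogeneous steady solutions to boundary problems of Vlasov–Poisson equation, *Tunisian J. Math.* 6 (2024), 647–702; arXiv:2210.00677. Numbering and comments refer to the arXiv version.
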